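# Zariski multiplets: the topological classification of simple sextics, and the growth rate in higher degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two plane sextics with simple singularities have homeomorphic embeddings if and only if they are deformation equivalent up to complex conjugation. For irreducible sextics it suffices that the complements be homeomorphic, which answers a question of Degtyarev for these curves. In degree $d$, the largest Zariski multiplet has $2^{\Theta(d^2)}$ members, and this rate is attained by curves with only nodes and tacnodes.

## 1. Introduction

All curves are reduced complex projective plane curves. A *Zariski multiplet* is a set of curves $C$ of one combinatorial type such that the pairs $(\mathbb P^2,C)$ are pairwise non-homeomorphic. A curve is *simple* if all its singularities are of type ADE. Deformations are always equisingular.

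### Known results

Yang and Xie [YX] used the discriminant group of a sublattice of the K3 lattice to find a series of Zariski pairs and four Zariski triplets of simple sextics. Shimada [S1] classified the lattice types of simple sextics. The transcendental lattice is an invariant of the complement, and it separates further pairs [S2, D3]. Degtyarev [D1] reduced the deformation classification to lattice theory, and Akyol and Degtyarev [AD] completed it for irreducible sextics.

Degtyarev also proved that simple sextics are deformation equivalent if they are related by a diffeomorphism of $\mathbb P^2$ that is analytic near the singular points [D1]. He notes in [D2, §4.2] that this settles PL equivalence as well. He asks there whether inequivalent (irreducible) sextics of the same combinatorial type always differ topologically, where topological equivalence means that the complements are homeomorphic. In 2026, Ren and Shustin [RS] proposed maximizing sextics as candidates for irreducible curves that have homeomorphic embeddings but are not deformation equivalent up to conjugation.

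In large degree $d$, Artal and Tokunaga [AT] found multiplets of linear size, and Lönne and Penegini [LP] found irreducible ones of subexponential size. The fastest growth I know of is exponential in $d$. It is due to Degtyarev [D4], whose curves have a non-simple singular point and are distinguished up to deformation.

### New results

**Theorem 1.** *For simple sextics $C,C'$, the following are equivalent.*

(a) *$C'$ is deformation equivalent to $C$ or to its complex conjugate.*

(b) *The pairs $(\mathbb P^2,C)$ and $(\mathbb P^2,C')$ are homeomorphic.*

*If $C$ and $C'$ are irreducible, these are also equivalent to:*

(c) *$\mathbb P^2\setminus C$ and $\mathbb P^2\setminus C'$ are homeomorphic, or merely properly homotopy equivalent.*

This replaces the sufficient criterion of [YX] by a necessary and sufficient one. It answers Degtyarev's question for irreducible simple sextics, with the unavoidable exception of complex conjugates. It also rules out the sextic candidates of [RS].

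**Theorem 2.**

(i) *For $m\ge3$ and $k\ge m-1$ there is a Zariski multiplet of degree $m+2k$ with at least $2^{\binom{m-1}2}/m!$ members. Its members have only $A_1$ and $A_3$ singularities, and all their complements have fundamental group $\mathbb Z^m$.*

(ii) *The curves of degree $d$, with arbitrary singularities, form at most $2^{10d^2}$ deformation classes.*

*Consequently the largest size $Z(d)$ of a Zariski multiplet of degree $d$, taken among simple curves or among all curves, satisfies*
$$2^{\,d^2/18-O(d\log d)}\le Z(d)\le 2^{10d^2}.$$

This is a complex counterpart of the growth rate found by Orevkov and Kharlamov [OK] for isotopy types of smooth real curves. Irreducible curves come close to the same rate.

**Theorem 3.** *There is $c>0$ such that, for every large $d$ divisible by $6$, some Zariski multiplet of irreducible curves of degree $d$ has at least $2^{cd^2/(\log d)^2}$ members.*

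The curves in Theorem 3 are not simple. The constants in Theorem 2 are not optimized.

## 2. Proof of Theorem 1

For a simple sextic $C$, let $Y\to\mathbb P^2$ be the double cover branched along $C$. Let $X$ be its minimal resolution, a K3 surface. Let $h\in H^2(X)$ be the pull-back of the class of a line. The set $\sigma$ of classes of exceptional curves spans a root lattice $\Sigma=\bigoplus_p\Sigma_p$, with one summand for each singular point. The triple $(H^2(X),h,\sigma)$ is the *homological type* of $C$.

**Degtyarev's theorem** ([D1]; see [AD, §4.1]). *Two simple sextics satisfy* (a) *if and only if their homological types are isomorphic.*

The implications (a)⇒(b)⇒(c) are standard. For the converses we recover the homological type from the topology. As noted in [D2], the information missing from the transcendental lattice lies in a Mayer–Vietoris gluing map.

### 2.1. Homeomorphisms of pairs

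Let $K_p$ be the link of $Y$ at $p$, so that $H^2(K_p)=\Sigma_p^\vee/\Sigma_p$.

**Lemma 4.** *Let $f:(\mathbb P^2,C,p)\to(\mathbb P^2,C',p')$ be a germ of a homeomorphism at a singular point, and let $g$ be a lift to the double covers. Then $g^*:H^2(K_{p'})\to H^2(K_p)$ is induced by an isometry $\psi_p:\Sigma_{p'}\to\Sigma_p$.*

*Proof.* Topologically equivalent simple singularities are analytically equivalent, and analytic isomorphisms lift to minimal resolutions. So we may assume that the two germs coincide. Since $H^2(K_p)$ is dual to $H_1(K_p)$, it suffices to show that $g$ acts on $H_1(K_p)$ as some analytic automorphism does, up to sign.

Let $G$ be the local fundamental group of the complement of $C$. Then $\pi_1(K_p)$ is the subgroup of even words in the quotient of $G$ by the squares of the meridians. The automorphism $f_*$ of $G$ takes meridians to meridians or their inverses, and it induces $g_*$.

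*Types $A_1,A_2,A_3,D_{2k+1},E_6,E_7,E_8$.* Here $H_1(K_p)$ is cyclic of order at most $4$, so $g_*=\pm1$.

*Type $D_{2k}$: $x(y^2-x^{2k-2})=0$.* The group $H_1(K_p)=(\mathbb Z/2)^2$ maps onto the even-weight subgroup of $H_1(G;\mathbb Z/2)=(\mathbb Z/2)^3$, hence isomorphically. So $g_*$ is determined by the permutation of the three branches. If $k=2$, every permutation is realized by a linear map. If $k>2$, the absolute values of the linking numbers single out the two tangent branches, and $y\mapsto-y$ interchanges them.

*Type $A_n$, $n\ge4$.* Here $G=\langle a,b\mid aba\cdots=bab\cdots\rangle$, with $n+1$ letters on each side and $a,b$ meridians. The quotient by $a^2,b^2$ is dihedral, and $z=ab$ generates $\pi_1(K_p)=\mathbb Z/(n+1)$.

The centre of $G$ is infinite cyclic and generated by $z^r$, where $r=n+1$ for even $n$ and $r=(n+1)/2$ for odd $n$. The quotient by the centre is $\mathbb Z/r*\mathbb Z/2$ or $\mathbb Z/r*\mathbb Z$ respectively, with $z$ generating the first factor. As $r\ge3$, every element of order $r$ is conjugate into that factor. So $f_*(z)$ is conjugate to some $z^j$. Since $z^{jr}$ generates the centre, $j=\pm1$. Conjugation in the dihedral group also acts on $z$ by $\pm1$. Hence $g_*=\pm1$. ∎

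**Lemma 5.** *Let $F:\mathbb P^2\to\mathbb P^2$ be continuous. Suppose that, for some open neighbourhood $O$ of $C'$, it restricts to a homeomorphism $(F^{-1}(O),C)\to(O,C')$. Then $C$ and $C'$ satisfy* (a).

*Proof.* The degree of $F$ is $\pm1$, and it is the square of the multiplier of $F^*$ on $H^2(\mathbb P^2)$. So the degree is $1$ and the multiplier is $\pm1$. Since $F$ preserves meridians up to sign, it lifts to a degree one map $g:Y\to Y'$ that is a homeomorphism over $O$.

Put $Y^\circ=Y\setminus\operatorname{Sing}Y$. As $H^1(K_p)=0$, the Mayer–Vietoris sequence gives
$$H^2(X)=\Big\{(\alpha,(\beta_p))\in H^2(Y^\circ)\oplus\bigoplus_p\Sigma_p^\vee:\ \alpha|_{K_p}=\beta_p \bmod \Sigma_p\Big\}.$$
By Lemma 4, $g^*$ and the $\psi_p$ define a homomorphism $\Phi:H^2(X')\to H^2(X)$.

Over $\mathbb Q$ there is an orthogonal splitting $H^2(X')=H^2(Y')\oplus\Sigma'$. The map $\Phi$ equals $g^*$ on the first summand and $\bigoplus\psi_p$ on the second, so it preserves the intersection form. Both lattices are unimodular of rank $22$, so $\Phi$ is an isomorphism.

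We have $\Phi(\Sigma')=\Sigma$ and $\Phi(h')=\pm h$. After changing the sign of $\Phi$ if necessary and composing with an element of the Weyl group of $\Sigma$, we obtain an isomorphism of homological types. ∎

Lemma 5 proves (b)⇒(a).

### 2.2. Complements

Assume that $C,C'$ are irreducible and satisfy (c). Since $\chi(\mathbb P^2\setminus C)=21-\mu(C)$, where $\mu$ is the total Milnor number, we may assume that both are singular. We study the boundary of a neighbourhood of $C$, as Jiang and Yau [JY] did for line arrangements.

We use three standard facts on orientable 3-manifolds [W, AFW].

1. A homotopy equivalence of closed Haken manifolds is homotopic to a homeomorphism.
2. A Seifert manifold with boundary and hyperbolic base orbifold has a unique fibration up to isotopy.
3. If such manifolds are glued along boundary tori and the fibres match on no torus, they are the pieces of the JSJ decomposition, which is unique up to isotopy.

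Let $B_p$ be Milnor balls at the singular points, and let $C^\circ$ be $C$ with their interiors removed. Take a regular neighbourhood $N=(C^\circ\times D^2)\cup\bigcup B_p$ of $C$, and put $W=\mathbb P^2\setminus\operatorname{int}N$. Then
$$M:=\partial N=M_0\cup\bigcup_pM_p,$$
where $M_0=C^\circ\times S^1$ is fibred by meridians and $M_p$ is the exterior of the link of $C$ at $p$.

For a node, $M_p=T^2\times I$, and the two meridians form a basis of its first homology. For every other simple singularity, the weighted homogeneous circle action fibres $M_p$ over a hyperbolic orbifold. On each boundary torus the fibre is a cable of the corresponding branch, so it is not a meridian. The normal forms show that $M_p$ has an exceptional fibre unless $p$ has type $D_{2k}$. For that type, $M_p$ is the product of a pair of pants and a circle.

Let $r$ be the total number of branches at the singular points. If $\chi(C^\circ)\ge0$, then $C$ is rational and $r\le2$. Milnor's formula then gives $\mu=20-r+\#\operatorname{Sing}C$, and $\mu\le19$ for a simple sextic. So the only singular point is $A_{19}$ or $D_{19}$, and $C^\circ$ is an annulus. In particular, all the tori above are always incompressible, and $M$ is Haken. There are three cases.

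**Case I: $\chi(C^\circ)<0$.** The JSJ pieces are $M_0$ and the $M_p$ with $p$ not a node.

**Case II: $A_{19}$.** After ten blow-ups the strict transform of $C$ has square $36-40=-4$ and meets the last exceptional curve twice. Let $\gamma$ be the meridian of $C$. Let $f_\pm$ be the fibres of $M_p$ on its two boundary tori, oriented by the circle action. The plumbing relation is
$$f_++f_-=4\gamma\quad\text{in }H_1(M_0)=\mathbb Z^2.\tag{1}$$
Hence $f_+\ne\pm f_-$. So $M_p$ is the only JSJ piece, and its exceptional fibre has multiplicity $10$.

**Case III: $D_{19}$.** Either $M$ is Seifert fibred, or its only JSJ piece is $M_p$, whose exceptional fibre has multiplicity $2$.

The complement of $C$ is $W$ with an infinite collar attached. So (c) gives a map $(W,M)\to(W',M')$ that restricts to a homotopy equivalence $\varphi:M\to M'$. By fact 1 we may assume that $\varphi$ is a homeomorphism. The descriptions above show that $C$ and $C'$ belong to the same case.

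Each of $D_{18}$ and $D_{19}$ is the full set of singularities of just one deformation class of irreducible sextics [AD]. This settles Case III.

In Case I, isotope $\varphi$ so that it preserves the JSJ decomposition. Suppose that it does not take $M_0$ to $M_0'$. These two pieces have no exceptional fibres, so $\varphi(M_0)$ and $\varphi^{-1}(M_0')$ are pieces belonging to $D$-points of even index. Thus $C^\circ$ is a pair of pants, and $C$ has a point of type $D_{2k}$. This point accounts for all three branches, so it is the only singular point. Its $\delta$-invariant $k+1$ equals $10$, so it is $D_{18}$. The same holds for $C'$, and (a) follows. Otherwise, by fact 2, we may assume that $\varphi$ maps $M_0$ to $M_0'$ fibrewise.

In Case II we may assume that $\varphi$ takes $M_p$ to $M'_{p'}$ and $M_0$ to $M_0'$. The fibre generates the centre of $\pi_1(M_p)$, so $\varphi$ takes $\{f_+,f_-\}$ to $\pm\{f'_+,f'_-\}$ with a common sign. By (1), $\varphi_*\gamma=\pm\gamma'$. As $M_0\cong T^2\times I$, we may again assume that $\varphi$ is fibrewise on $M_0$.

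Now extend $\varphi$ over $C^\circ\times D^2$ by coning in each disc. This gives homeomorphisms $(\partial B_p,C\cap\partial B_p)\to(\partial B_{p'},C'\cap\partial B_{p'})$. Coning these gives a homeomorphism $(N,C)\to(N',C')$. Together with the map $W\to W'$, it defines a map $F$ as in Lemma 5. This proves Theorem 1. ∎

**Example.** The irreducible sextics with singularities $A_{14}+A_4+A_1$ form three pairs of complex conjugate deformation classes [AD]. By Theorem 1 they give a triplet of irreducible sextics with pairwise non-homeomorphic complements. The four triplets of [YX] are all reducible.

Neither the discriminant group nor the transcendental lattice $T$ separates these three curves. Indeed, for an irreducible sextic, $\Sigma\oplus\mathbb Zh$ has odd index in its primitive hull [D1]. Here its discriminant form lives on $\mathbb Z/10\oplus\mathbb Z/30$ and has no nonzero isotropic element of odd order. So the lattice is primitive, and $T$ is a positive definite binary lattice of determinant $3$ scaled by $10$. Since $(h/2)^2=1/2$, that binary lattice is odd. Thus $T=\langle10\rangle\oplus\langle30\rangle$ in all three cases.

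**Remark.** Irreducibility cannot simply be dropped from (c). The sextics $xyz(x^2y+y^2z+z^2x)=0$ and $xyz(x^2y+xy^2+z^3)=0$ have singularities $3D_6$ and $2D_8+2A_1$. Both complements are isomorphic to $(\mathbb C^*)^2\setminus\{u+v+1/(uv)=0\}$. I do not settle whether (c) implies (a) for reducible sextics of the same combinatorial type.

## 3. Proof of Theorem 2(i)

The invariant is Shirane's connected number [Sh], organized as a two-graph, as in [BO] for bitangents of quartics. We show that every two-graph occurs.

**Construction.** Let $A=L_1\cup\dots\cup L_m$ be a union of lines in general position, with equation $\ell=0$. Fix vectors $p_{ij}=p_{ji}\in\mathbb C^3$ representing its nodes. Choose arbitrary signs $\varepsilon_{ij}=\pm1$ for $i<j$.

On each $L_i$ choose a form $q_i$ of degree $k$ with
$$q_i(p_{ij})=1\quad(j<i),\qquad q_i(p_{ij})=\varepsilon_{ij}\quad(j>i).$$
We may assume that $q_i$ has $k$ simple zeros. Indeed, since $k\ge m-1$, we can add a large multiple of a form with $k$ simple zeros that include the nodes.

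The squares $q_i^2$ agree at the nodes, so they define a section of $\mathcal O_A(2k)$. As $H^1(\mathbb P^2,\mathcal O(2k-m))=0$, this section extends to a form $F_0$ on $\mathbb P^2$. Let $B$ be the curve
$$F:=F_0+\ell G=0,$$
where $G$ is a general form of degree $2k-m>0$.

By Bertini's theorem, $B$ is smooth outside $A$. It avoids the nodes of $A$, and at its points on $A$ we have $dF=dF_0+G\,d\ell\neq0$. So $B$ is smooth and simply tangent to each $L_i$ at $k$ points. The curve $C_\varepsilon=A\cup B$ has singularities $\binom m2A_1+mkA_3$, and its combinatorial type is independent of $\varepsilon$.

**The topological types.** The space $\mathbb P^2\setminus B$ has a unique connected double cover, $w^2=F$. Over $L_i\setminus B$ it splits into the two sheets $w=\pm q_i$. Hence, for $i<j<l$, the preimage of $(L_i\cup L_j\cup L_l)\setminus B$ is connected exactly when $\varepsilon_{ij}\varepsilon_{jl}\varepsilon_{il}=-1$.

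A homeomorphism $(\mathbb P^2,C_\varepsilon)\to(\mathbb P^2,C_{\varepsilon'})$ preserves the only component of positive genus and permutes the lines. So it preserves the set of these triples, up to a permutation of the indices. The $2^{\binom{m-1}2}$ choices with all $\varepsilon_{im}=1$ give distinct sets of triples. This yields at least $2^{\binom{m-1}2}/m!$ topological types.

**The fundamental group.** Put $U=\mathbb P^2\setminus A$, so that $\pi_1(U)=\mathbb Z^{m-1}$. The linear system
$$\Lambda=\mathbb CF_0+\ell\,H^0(\mathcal O(2k-m))$$
embeds $U$ in projective space. The punctured affine cone $\widehat U\subset\Lambda^*$ over its image is a smooth threefold. It is isomorphic to $U\times\mathbb C^*$, since $\mathcal O(1)$ is trivial on $U$. A general affine hyperplane section $\widehat U\cap\{F=1\}$, with $F\in\Lambda$, is isomorphic to $U\setminus B=\mathbb P^2\setminus C_\varepsilon$.

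By the Zariski–Lefschetz theorem [GM], a smooth connected locally closed subvariety of projective space of dimension at least $3$ has the same fundamental group as its general hyperplane section. Hence $\pi_1(\mathbb P^2\setminus C_\varepsilon)=\mathbb Z^m$. ∎

For the lower bound on $Z(d)$, take the largest $m\le(d+2)/3$ with $m\equiv d\pmod 2$.

## 4. Proof of Theorem 2(ii)

Let $\mathbb P^D$ be the space of curves of degree $d$. Let $\mathcal M_\mu\subset\mathbb P^D$ be the locally closed set of reduced curves with total Milnor number $\mu$. By the non-splitting and $\mu$-constant theorems [L, LR], the deformation classes are the connected components of the sets $\mathcal M_\mu$. We bound the total number $E$ of their irreducible components.

Let $\mathcal U\subset\mathbb P^D$ be the open set of reduced curves that avoid $(0:1:0)$ and have no singular point at infinity. We write their affine equations $F(x,y)$ monic in $y$. Every component of $\mathcal M_\mu$ is $PGL_3$-invariant, so it meets $\mathcal U$.

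### 4.1. Equations for the strata

A branch of $F\in\mathcal U$ at a singular point has a primitive parametrization
$$x=\xi+s^\nu,\qquad y=\eta+\sum_{j\ge1}a_js^j.$$
Let $e$ be the order of $F_y$ along it. Recall that $e-\nu+1$ is the conductor exponent of the branch. It is positive at singular points and zero at smooth points, and its sum over all branches is $2\delta(F)$. So $1\le\nu\le e$. By Bézout's theorem, the sum of the numbers $e$ is at most $d^2$.

A *pattern* is an ordered list $\tau=((\nu_b,e_b))_{b=1}^n$ with $1\le\nu_b\le e_b$ and $\sum e_b\le d^2$. Put
$$P_\tau=\mathbb P^D\times\prod_{b=1}^n(\mathbb P^2\times\mathbb P^{e_b}),$$
and let $\pi:P_\tau\to\mathbb P^D$ be the projection. Use affine coordinates $(\xi_b,\eta_b)$ and $(u_{b1},\dots,u_{be_b})$ on the factors with index $b$. For an integer $t$, put
$$\phi_b(s)=\eta_b+\sum_{j=1}^{e_b}(u_{bj}^{\,j}+t)s^j,$$
and impose the conditions
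$$F(\xi_b+s^{\nu_b},\phi_b)\equiv0 \pmod{s^{2e_b+1}},\qquad F_y(\xi_b+s^{\nu_b},\phi_b)\equiv0\pmod{s^{e_b}}.\tag{2}$$

For each $b$ these are $3e_b+1$ equations. Each is linear in $F$, of degree at most $d$ in $(\xi_b,\eta_b)$, and of degree at most $2e_b$ in the $u_{bj}$. Homogenize them to exactly these degrees, and let $I_{\tau,t}\subset P_\tau$ be their common zero set.

Call a point in the affine chart of $P_\tau$ *marked* if:

- $F\in\mathcal U$ has exactly $n$ branches at singular points;
- in some order, these have invariants $(\nu_b,e_b)$ and parametrizations $(\xi_b+s^{\nu_b},y_b(s))$ with $y_b\equiv\phi_b\pmod{s^{e_b+1}}$.

By Taylor's formula, marked points satisfy (2), and the second series in (2) has order exactly $e_b$. Only finitely many marked points lie over a given $F$.

**Lemma 6.** *Let $z$ be a marked point over $F$. Every point $z'\in I_{\tau,t}$ close enough to $z$ is marked, and its curve $F'$ has $\mu(F')=\mu(F)$.*

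*Proof.* For $z'$ near $z$ we have $F'\in\mathcal U$, and the second series in (2) still has order exactly $e_b$. By Hensel's lemma there is a unique series $y'_b\equiv\phi_b'\pmod{s^{e_b+1}}$ with $F'(\xi'_b+s^{\nu_b},y'_b)=0$. Along it, $F'_y$ has order $e_b$.

We claim that these $n$ parametrizations are primitive and define distinct branches. Otherwise there are indices $b,c$ with $(\nu_b,e_b)=(\nu_c,e_c)$, and a $\nu_b$-th root of unity $\zeta$, such that
$$(b,\zeta)\ne(c,1),\qquad \xi'_b=\xi'_c,\qquad\phi_b'(\zeta s)=\phi'_c(s).$$
These are finitely many closed conditions. They fail at $z$, by the uniqueness in Hensel's lemma, so they fail near $z$.

The conductor exponents of these $n$ branches of $F'$ are positive and add up to $2\delta(F)$. By semicontinuity, $\delta(F')\le\delta(F)$. So equality holds, and $F'$ has no other branches at singular points. Thus $z'$ is marked.

Branches with distinct centres at $z$ have distinct centres at $z'$, so $\#\operatorname{Sing}F'\ge\#\operatorname{Sing}F$. Milnor's formula $\mu=2\delta-n+\#\operatorname{Sing}$ gives $\mu(F')\ge\mu(F)$. Semicontinuity of $\mu$ gives equality. ∎

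### 4.2. A Bézout estimate

On $P_\tau$, let $H$ be the hyperplane class of $\mathbb P^D$. Let $R_b$ be $d$ times the hyperplane class of the $b$-th plane, and let $S_b$ be $2e_b$ times that of $\mathbb P^{e_b}$. For an irreducible subvariety $Z$, let $\|Z\|$ be the sum of its intersection numbers with all monomials of degree $\dim Z$ in these $2n+1$ classes. All terms are nonnegative, and
$$\|P_\tau\|=\prod_b d^2(2e_b)^{e_b}.$$

Each equation has class $H+R_b+S_b$ for some $b$. Either it vanishes on $Z$, or it cuts $Z$ in components $Z_i$ with $\sum\|Z_i\|\le3\|Z\|$. Imposing the equations one at a time gives
$$\sum_{Z\text{ a component of }I_{\tau,t}}\|Z\|\le d^{2n}\prod_b3^{3e_b+1}(2e_b)^{e_b}.\tag{3}$$

### 4.3. Counting

In each irreducible component $V$ of each $\mathcal M_\mu$, choose a point $F_V\in\mathcal U$ lying on no other component. Choose it very general, so that the following hold for all $\tau,t$ and all components $Z$ of $I_{\tau,t}$ with $\pi(Z)\subset\overline V$:

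- if $\pi(Z)\ne\overline V$, then $F_V\notin\pi(Z)$;
- if $Z\to\overline V$ is surjective and generically finite, then the fibre over $F_V$ has $\deg(Z/\overline V)$ points.

These requirements exclude only countably many proper closed subsets of $V$. Next, parametrize the branches of the finitely many curves $F_V$ at their singular points. Fix an integer $t$ different from all their coefficients $a_j$ with $j\le e$.

Let $z$ be a marked point over $F_V$, and let $Z$ be a component of $I_{\tau,t}$ through $z$. By Lemma 6, $\pi$ maps a neighbourhood of $z$ in $Z$ into $V$ with finite fibres. So $\pi(Z)=\overline V$, and the number of points of $Z$ over $F_V$ is
$$\deg(Z/\overline V)\le Z\cdot H^{\dim Z}\le\|Z\|.$$
In particular, each $Z$ arises in this way from at most one $V$.

On the other hand, taking all patterns together, at least $n!\prod e_b!$ marked points lie over $F_V$. Indeed, the branches can be ordered in $n!$ ways, and these orders give distinct points by the uniqueness in Hensel's lemma. Each equation $u^j=a_j-t$ then has $j$ solutions.

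Give each marked point the weight $1/(n!\prod e_b!)$. Using (3) and summing over the $e_b$ possible values of each $\nu_b$, we obtain
$$E\le\sum_{n\ge0}\frac{d^{2n}}{n!}\sum_{e_1+\dots+e_n\le d^2}\ \prod_{b=1}^n \frac{e_b\,3^{3e_b+1}(2e_b)^{e_b}}{e_b!}.$$
Since $j^j/j!\le3^{j-1}$ for $j\ge1$, the $b$-th factor is at most $e_b\,162^{e_b}$. Multiply each term by $648^{\,d^2-\sum e_b}\ge1$ and drop the restriction on $\sum e_b$. This gives
$$E\le648^{d^2}\exp\Big(d^2\sum_{j\ge1}\frac j{4^j}\Big)=\big(648\exp(4/9)\big)^{d^2}<1024^{d^2}.\qquad∎$$

## 5. Proof of Theorem 3

We use Zariski's curves $P^3+Q^2=0$ and their triple covers [Z]. We prescribe many singular points of pairwise distinct types, and choose independently at each one whether $P$ and $Q$ vanish there. In the usual terminology for torus curves, each point is made inner or outer.

Let $d=6k$ be large, and put $s=\lceil2\log_2d\rceil+1$ and $r=\lfloor d/(36s)\rfloor$.

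**Local models.** For a sequence of integers $\mathbf c=(c_1,\dots,c_s)$ with $0\le c_1\le\dots\le c_s<s$, put
$$Q_*=\prod_{j=1}^s(y-jx),\qquad P_{\mathbf c}=\sum_{j=1}^s\frac{x^{c_j+1}Q_*}{y-jx},\qquad f_{\mathbf c}=P_{\mathbf c}^3+Q_*^2.$$
Let $f$ be any germ congruent to $f_{\mathbf c}$ modulo $\mathfrak m^{6s}$, where $\mathfrak m$ is the maximal ideal. Its tangent cone is $Q_*^2$. Substituting $y=x(j+u)$ gives
$$f/x^{2s}=u^2\cdot(\text{unit})+x^s(\alpha x^{c_j}+u\beta)^3+x^{4s}\gamma,$$
where $\alpha$ is a nonzero constant and $\beta,\gamma$ are holomorphic. Up to scaling the variables, this is semi-quasihomogeneous with principal part $u^2+x^{s+3c_j}$.

So after one blow-up the curve has $s$ points of types $A_{s+3c_j-1}$, with tangents transverse to the exceptional line. Hence $f$ has an isolated singularity whose topological type depends only on $\mathbf c$ and determines $\mathbf c$.

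There are $\binom{2s-1}s\ge2^{s-1}\ge r^2$ such sequences. Assign distinct sequences $\mathbf c(p)$ to the points $p$ of the grid $\Gamma=\{1,\dots,r\}^2$.

**Global curves.** Fix a subset $I\subset\Gamma$. In coordinates centred at $p\in\Gamma$, prescribe the following jets modulo $\mathfrak m_p^{6s}$:
$$(P,Q)\equiv\begin{cases}(P_{\mathbf c(p)},\,Q_*)&p\in I,\\ (-1,\,\sqrt{1+f_{\mathbf c(p)}})&p\notin I.\end{cases}$$
In both cases $P^3+Q^2\equiv f_{\mathbf c(p)}$.

Let $a=\prod_{i=1}^r(x-i)^{6s}$ and $b=\prod_{i=1}^r(y-i)^{6s}$. These have degree $6rs\le k$ and lie in every $\mathfrak m_p^{6s}$. By the Chinese remainder theorem and reduction modulo $(a,b)$, the jets are realized by polynomials $P_0,Q_0$ of degree less than $2k$. Take
$$P=P_0+aP_1+bP_2,\qquad Q=Q_0+aQ_1+bQ_2,$$
with $P_1,P_2$ general of degree $2k-6rs$ and $Q_1,Q_2$ general of degree $3k-6rs$. Let $C_I$ be the projective curve $P^3+Q^2=0$ of degree $d$.

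The homogenizations of $a$ and $b$ have no common zero outside $\Gamma$. So within this family we can prescribe arbitrarily the 1-jet of $(P,Q)$ at any one point of $\mathbb P^2\setminus\Gamma$, or its values at any two points.

Each of the following conditions has codimension $3$ in the space of 1-jets:

- $P=Q=0$ and $dP\wedge dQ=0$;
- $(P,Q)\neq(0,0)$, and $P^3+Q^2$ vanishes together with its differential.

So neither occurs outside $\Gamma$ for a general member. The only singularities of $C_I$ outside $\Gamma$ are therefore ordinary cusps, at most $6k^2$ of them.

Consider the variety of triples consisting of a member of the family and two distinct points of its curve outside $\Gamma$. It is fibred over the space of pairs of distinct points of $\mathbb P^2\setminus\Gamma$. The fibre is the product of an affine space and two affine cuspidal cubics, so the variety is irreducible. If the general curve were reducible, pairs on the same component and pairs on different components would give different components of this variety. Hence $C_I$ is irreducible.

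**Recovering $I$.** The cubic $w^3+3Pw+2Q$ has discriminant $-108(P^3+Q^2)$. Its roots in $\mathcal O(k)$ define a homomorphism $\pi_1(\mathbb P^2\setminus C_I)\to S_3$. We claim that the local fundamental group at $p\in\Gamma$ acts transitively exactly when $p\in I$.

If $p\notin I$, the cubic at $p$ is $(w-1)^2(w+2)$, and its simple root gives a fixed sheet. If $p\in I$, a fixed sheet would give a holomorphic root $\rho$ with $\rho(p)=0$. The discriminant would then be divisible by the square of the non-unit $\rho^2+P$. This is impossible, since the singularity is isolated.

The singularities at the points of $\Gamma$ have distinct types and are not ordinary cusps. So a homeomorphism $(\mathbb P^2,C_I)\to(\mathbb P^2,C_J)$ fixes every point of $\Gamma$. It follows that $J$ is the set of points of $\Gamma$ at which some homomorphism $\pi_1(\mathbb P^2\setminus C_I)\to S_3$ is locally transitive. This group is generated by $d$ meridians, so at most $6^d$ subsets $J$ can occur for a given $I$.

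Finally, the combinatorial type of $C_I$ is determined by its number of cusps. So one combinatorial type contains at least
$$\frac{2^{r^2}}{6^d\,(6k^2+1)}$$
topological types. Since $r$ has order $d/\log d$, Theorem 3 follows. ∎

## References

[AD] A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, Proc. London Math. Soc. 111 (2015); arXiv:1406.1491.

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015, Chapters 1–2.

[AT] E. Artal Bartolo, H. Tokunaga, *Zariski k-plets of rational curve arrangements and dihedral covers*, Topology Appl. 142 (2004).

[BO] S. Bannai, M. Yamamoto-Ohno, *Two-graphs and the embedded topology of smooth quartics and its bitangent lines*, arXiv:1903.07316.

[D1] A. Degtyarev, *On deformations of singular plane sextics*, J. Algebraic Geom. 17 (2008); arXiv:math/0511379.

[D2] A. Degtyarev, *Topology of plane algebraic curves: the algebraic approach*, arXiv:0907.0289.

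[D3] A. Degtyarev, *On the Artal–Carmona–Cogolludo construction*, arXiv:1301.2105.

[D4] A. Degtyarev, *Zariski k-plets via dessins d'enfants*, Comment. Math. Helv. 84 (2009); arXiv:0710.0279.

[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988, Part II.

[JY] T. Jiang, S. S.-T. Yau, *Intersection lattices and topological structures of complements of arrangements in $\mathbb{CP}^2$*, Ann. Scuola Norm. Sup. Pisa 26 (1998).

[L] Lê D. T., *Une application d'un théorème d'A'Campo à l'équisingularité*, Indag. Math. 35 (1973).

[LP] M. Lönne, M. Penegini, *On Zariski multiplets of branch curves from surfaces isogenous to a product*, arXiv:1809.09854.

[LR] Lê D. T., C. P. Ramanujam, *The invariance of Milnor's number implies the invariance of the topological type*, Amer. J. Math. 98 (1976).

[OK] S. Orevkov, V. Kharlamov, *Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases*, arXiv:math/0002213.

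[RS] P. Ren, E. Shustin, *Anti-Zariski pairs*, arXiv:2606.20268.

[S1] I. Shimada, *Lattice Zariski k-ples of plane sextic curves and Z-splitting curves for double plane sextics*, Michigan Math. J. 59 (2010); arXiv:0903.3308.

[S2] I. Shimada, *Non-homeomorphic conjugate complex varieties*, arXiv:math/0701115.

[Sh] T. Shirane, *Connected numbers and the embedded topology of plane curves*, Canad. Math. Bull. 61 (2018).

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[YX] J.-G. Yang, J. Xie, *Discriminantal groups and Zariski pairs of sextic curves*, arXiv preprint, March 2009.

[Z] O. Zariski, *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. 51 (1929).
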